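\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\JJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\size}{size}

\title{A short proof of the multilinear Carleson--Hunt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Muscalu on the maximal
operator formed from all translates of a Coifman--Meyer symbol. The proof
covers every degree of multilinearity and the full range of exponents. It
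uses no wave packets, and it assumes neither the Carleson--Hunt theorem nor
the Coifman--Meyer theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $\widehat f(\zeta)=\int_\R f(x)e^{-2\pi ix\zeta}\,dx$. The almost
everywhere convergence of Fourier integrals is governed by the operator
\[
Cf(x):=\sup_{\xi\in\R}\Big|\int_{-\infty}^{\xi}\widehat f(\zeta)
e^{2\pi ix\zeta}\,d\zeta\Big|,
\]
which was estimated by Carleson \cite{carleson} and Hunt \cite{hunt}.

\begin{theorem}\label{ch}
If $1<p<\infty$, then $\|Cf\|_p\lesssim\|f\|_p$.
\end{theorem}

Next, let $n\ge1$ and let $m$ be a function on $\R^n$, of class $C^{n+2}$
away from the origin, such that
\begin{equation}\label{mihlin}
|\partial^\alpha m(\zeta)|\lesssim|\zeta|^{-|\alpha|},\qquad |\alpha|\le n+2.
\end{equation}
It acts on a tuple $f=(f_1,\dots,f_n)$ of Schwartz functions on $\R$ by
\[
T_mf(x):=\int_{\R^n}m(\zeta)\prod_{j=1}^n\widehat{f_j}(\zeta_j)
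e^{2\pi ix\zeta_j}\,d\zeta .
\]
The natural exponents for this operator are
\begin{equation}\label{range}
1<p_1,\dots,p_n\le\infty,\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_n},
\qquad 0<p<\infty .
\end{equation}
The next result goes back to Coifman and Meyer \cite{cm}; see also \cite{ks}
for $p<1$.

\begin{theorem}\label{cmthm}
Under \eqref{range}, one has $\|T_mf\|_p\lesssim\prod_j\|f_j\|_{p_j}$.
\end{theorem}

Li and Muscalu \cite{lm} united the two statements by considering
\[
C_mf(x):=\sup_{\xi\in\R^n}\big|T_{m(\cdot-\xi)}f(x)\big|.
\]
The aim of this article is to reprove their result.

\begin{theorem}\label{main}
Under \eqref{range}, one has $\|C_mf\|_p\lesssim\prod_j\|f_j\|_{p_j}$.
\end{theorem}

Taking $\xi=0$ gives Theorem \ref{cmthm}, and taking $n=1$,
$m=\one_{(-\infty,0)}$ gives Theorem \ref{ch}. Neither is used below. We
quote only the Hardy--Littlewood, Fefferman--Stein and Littlewood--Paley
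inequalities, which are stated in Section \ref{notation}.

The proof in \cite{lm} is written for $n=2$, and we know of no other for
$n\ge2$. It represents the operator as an average of wave packet sums indexed
by quadruples of tiles. These sums are estimated by means of three sizes,
three energies and a tree lemma, and the theorem follows by multilinear
interpolation of restricted type estimates.

We work instead with the kernel of $T_m$, one point $x$ at a time. Given
$\xi$, each scale is assigned a size, which measures the local Fourier
coefficients of $f$ near $\xi$ and is monotone in the scale. On the block of
scales where the size is about $\lambda$, one can replace $\xi$ by a member of
a fixed list of frequencies, whose length is polynomial in $1/\lambda$. For a
fixed frequency the block is an ordinary truncated singular integral, and it
is $O(\lambda)$ in $L^q$ for every finite $q$. If $q$ is large, this outweighs
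the length of the list. Hence, outside a small set, the block is
$O(\lambda^{1/2})$ for all $\xi$ at once, and we can sum over $\lambda$.

This plan has a long history in the linear case. Selecting large local Fourier
coefficients and arguing pointwise outside exceptional sets is Carleson's own
strategy \cite{carleson}. Its Walsh version, with one tree for each level of
size and a union bound by high moments, is presented by Demeter
\cite[Section 4]{demeter}, who points to \cite{dltt} for the Fourier case. The
closest work is Di Plinio's recent proof of Carleson's theorem in UMD spaces
\cite{diplinio}. It too uses sizes of single tiles, separated frequencies and
a truncated counting function, and it bounds a tree by maximal truncations
applied to a bounded function. It does so for linear model sums, by means of a
smooth phase space projection. Trees and sizes come from Fefferman
\cite{fefferman} and from Lacey and Thiele \cite{lt1}, \cite{lt2}. The idea of
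playing the separation of frequencies against a bound for the counting
function is also found in \cite{fefferman}, \cite{lt1}. Our last step is the
good-$\lambda$ method of \cite{cf}, which is applied to maximal modulations
in \cite{gms}.

Three choices make the present version short. First, the size is defined by
plain integrals over intervals. No model operator is then needed, and the
phase space projection becomes the usual Calder\'on--Zygmund decomposition.
Second, the separation of the frequencies is taken equal to the bound for
their number. Orthogonality then reduces to integrating an exponential over an
interval, and it works directly in $L^r$ for $r$ near $1$. Third, a single
list of frequencies serves all $n$ functions, so that multilinearity only
raises the degree of a polynomial loss.

\section{Notation}\label{notation}

Constants implied by $\lesssim$ may depend on $n$, on the exponents and on the
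constants in \eqref{mihlin}. Dyadic intervals are half open, and $I_k(x)$ is
the one of length $2^k$ containing $x$. The interval $cI$ is concentric with
$I$ and has length $c|I|$. A tuple $u=(u_1,\dots,u_n)$ is viewed as a function
with values in Euclidean $\C^n$. For $\theta\in\R$ and $\xi\in\R^n$ put
\[
e_\theta(y):=e^{-2\pi i\theta y},\qquad
f^\xi:=(e_{\xi_1}f_1,\dots,e_{\xi_n}f_n),
\]
so that $C_mf=\sup_\xi|T_mf^\xi|$. Let $Mu$ be the uncentered
Hardy--Littlewood maximal function of $|u|$, and let $M_ru:=(M|u|^r)^{1/r}$.
For scalar or vector valued $u$ and dyadic $I$ we use two averages,
\[
\av u_I:=\frac1{|I|}\int_{3I}|u|,\qquad
[u]_I:=\frac1{|I|}\sup_{J\subseteq3I}\Big|\int_Ju\Big|,
\]
where $J$ runs over all intervals. Thus $[u]_I\le\av u_I\le3\inf_{I}Mu$.

The operator $M$ is bounded on $L^s$ for $1<s\le\infty$. If
$\rho\in C_c^\infty(\R\setminus\{0\})$ and $\Delta_k$ is the multiplier with
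symbol $\rho(2^{-k}\cdot)$, then for $1<s<\infty$ the Fefferman--Stein and
Littlewood--Paley inequalities \cite{fs}, \cite{stein} give
\begin{equation}\label{lp}
\Big\|\Big(\sum_{k\in\Z}(M\Delta_kg)^2\Big)^{1/2}\Big\|_s\lesssim
\Big\|\Big(\sum_{k\in\Z}|\Delta_kg|^2\Big)^{1/2}\Big\|_s\lesssim\|g\|_s .
\end{equation}

\section{A decomposition of the kernel}

Fix a smooth function $\phi$ on $\R^n$, equal to $1$ for $|y|\le1/2$ and to
$0$ for $|y|\ge1$. Put $\psi_k:=\phi(2^{-k}\cdot)-\phi(2^{1-k}\cdot)$ and
$m_k:=m\psi_k$. Integration by parts gives
\begin{equation}\label{mk}
|\partial^\beta\check m_k(y)|\lesssim
2^{k(n+|\beta|)}(1+2^k|y|)^{-n-2},\qquad|\beta|\le1 .
\end{equation}
Summing in $k$, we see that the distribution $K:=\check m$ is a $C^1$ function
away from the origin, with $|K(y)|\lesssim|y|^{-n}$ and
$|\nabla K(y)|\lesssim|y|^{-n-1}$. The kernels $K_k:=K\psi_k$ therefore vanish
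for $|y|\ge2^k$ and satisfy $|K_k|+2^k|\nabla K_k|\lesssim2^{-kn}$. Writing
$x-y$ for $(x-y_1,\dots,x-y_n)$, we define
\[
S_ku(x):=\int_{\R^n}K_k(x-y)\prod_ju_j(y_j)\,dy,\qquad
S_*u:=\sup_{a\le b}\Big|\sum_{k=a}^bS_ku\Big|,\qquad
C_*f:=\sup_{\xi\in\R^n}S_*f^\xi .
\]

For Schwartz functions we have
\begin{equation}\label{dom}
C_mf\le C_*f+O\Big(\prod_j|f_j|\Big).
\end{equation}
Indeed, let $\Phi(y)=\prod_ju_j(x-y_j)$, so that $T_mu(x)=\langle K,\Phi\rangle$.
Then
\[
\Big|T_mu(x)-\sum_{k>a}S_ku(x)\Big|=|\langle K,\phi(2^{-a}\cdot)\Phi\rangle|
\le\|m\|_\infty\big\|\big(\phi\,\Phi(2^a\cdot)\big)^{\wedge}\big\|_1 .
\]
As $a\to-\infty$, the last expression tends to
$\|m\|_\infty\|\widehat\phi\|_1|\Phi(0)|$. Now take $u=f^\xi$.

\begin{lemma}\label{single}
Let $I$ be dyadic, $|I|=2^k$ and $x,z\in I$. Then $S_ku(x)$ depends only on
the restriction of $u$ to $3I$, and the following hold.
\begin{enumerate}
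\item[(a)] $|S_ku(x)|\lesssim\prod_j\av{u_j}_I$ and
$|S_ku(x)-S_ku(z)|\lesssim2^{-k}|x-z|\prod_j\av{u_j}_I$.
\item[(b)] If $U$ is a primitive of $u_j$, then
$|S_ku(x)|\lesssim2^{-k}\av U_I\prod_{i\ne j}\av{u_i}_I$. In particular,
$|S_ku(x)|\lesssim[u_j]_I\prod_{i\ne j}\av{u_i}_I$.
\item[(c)] If $\xi,\eta\in\R^n$ and $\omega:=\prod_je_{\xi_j-\eta_j}(x)$, then
\[
|S_kf^\xi(x)-\omega S_kf^\eta(x)|\lesssim2^k|\xi-\eta|\prod_j\av{f_j}_I .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the bounds for $K_k$. For (b), integrate by parts in $y_j$,
and then choose $U(y)=\int_x^yu_j$. For (c), note that
$|e^{2\pi i(\xi-\eta)\cdot(x-y)}-1|\lesssim2^k|\xi-\eta|$ wherever
$K_k(x-y)\ne0$.
\end{proof}

The cancellation of $K$ will be used through the following classical fact,
which involves no modulations. Its proof is recalled in Section \ref{classical}.

\begin{lemma}\label{cotlar}
Let $1<q<\infty$, and let $h_1,\dots,h_n$ be bounded functions supported in an
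interval $B$. Then
$\|S_*h\|_{L^q(B)}\lesssim|B|^{1/q}\prod_j\|h_j\|_\infty$.
\end{lemma}

\section{A weak type estimate}

The following statement will be proved directly.

\begin{theorem}\label{weak}
Let $1<r\le2$. There is a constant $A$ such that every $f\in L^r(\R;\C^n)$
satisfies
\[
|\{C_*f>A\}|\lesssim\|f\|_r^r .
\]
\end{theorem}

In the remainder of this section we deduce Theorem \ref{main} from it. We may
assume that no $f_j$ vanishes identically. Choose $1<r\le2$ with
$r<\min_jp_j$, and put $\MM:=\prod_jM_rf_j$. By H\"older's inequality and the
maximal theorem, $\|\MM\|_p\lesssim\prod_j\|f_j\|_{p_j}$. In view of
\eqref{dom}, it is enough to show that $\|C_*f\|_p\lesssim\|\MM\|_p$.

Let $\varepsilon:=2^{-p-1}$ and let $Q$ be dyadic. Apply Theorem \ref{weak} to
the functions $\delta f_j\one_{3Q}/\inf_QM_rf_j$, whose $L^r$ norms are at
most $\delta(3|Q|)^{1/r}$. If $\delta$ is a small enough constant and
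$A_1:=A\delta^{-n}$, we obtain
\begin{equation}\label{local}
\big|\{C_*(f\one_{3Q})>A_1\inf_Q\MM\}\big|\le\varepsilon|Q| .
\end{equation}

For a positive integer $R$ set
\[
F_R:=\sup_{\xi}\max_{|a|\le R}\Big|\sum_{k=a}^RS_kf^\xi\Big| .
\]
This function is lower semicontinuous, and it lies in $L^p$ because
$F_R\lesssim R\MM$. For $t>0$, the set $\{F_R>t\}$ is thus the disjoint union
of its maximal dyadic subintervals. Let $Q$ be one of them, and pick $z$ in
its parent with $F_R(z)\le t$. For $x\in Q$, compare the terms with $2^k>|Q|$
to their values at $z$ by Lemma \ref{single}(a). The errors form a geometric
series, and the other terms depend only on $f\one_{3Q}$. Hence, for some
constant $A_2$,
\[
F_R(x)\le t+A_2\inf_Q\MM+C_*(f\one_{3Q})(x),\qquad x\in Q .
\]
Let $\gamma:=1/(A_1+A_2)$. If $\MM\le\gamma t$ at some point of $Q$, then
\eqref{local} gives $|Q\cap\{F_R>2t\}|\le\varepsilon|Q|$. Summing over $Q$,
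\[
|\{F_R>2t\}|\le\varepsilon|\{F_R>t\}|+|\{\MM>\gamma t\}| .
\]
Integration against $pt^{p-1}dt$ yields
$2^{-p}\|F_R\|_p^p\le2^{-p-1}\|F_R\|_p^p+\gamma^{-p}\|\MM\|_p^p$. So
$\|F_R\|_p\lesssim\|\MM\|_p$ uniformly in $R$. Since
$C_*f\le2\liminf_RF_R$, Fatou's lemma completes the deduction.

\section{Sizes and trees}

Fix $1<r\le2$, a function $f\in L^r(\R;\C^n)$ and an integer
$\kappa\ge3/(r-1)$.

\begin{definition}
For a dyadic interval $I$ and $\xi\in\R^n$, let
\[
\size(I,\xi):=\min_{1\le j\le n}\ \sup\big\{[e_\theta f]_{I'}:\
I'\supseteq I\text{ dyadic},\ |\theta-\xi_j|\le1/|I|\big\}.
\]
\end{definition}

Here $e_\theta$ multiplies the whole vector $f$. When $I$ is enlarged, each
supremum is taken over a smaller set, so the size cannot increase. The first
of our two lemmas provides the list of frequencies.

\begin{lemma}\label{list}
Let $\lambda\in\{2^{-1},2^{-2},\dots\}$ and $N:=\lambda^{-\kappa}$. There are
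a set $E_\lambda\subseteq\R$ and a countable family $\QQ_\lambda$ of pairs
$(Q,\eta)$, with $Q$ dyadic and $\eta\in\R^n$, such that
\[
|E_\lambda|\lesssim\lambda\|f\|_r^r,\qquad
\sum_{(Q,\eta)\in\QQ_\lambda}|Q|\lesssim N^{n+1}\|f\|_r^r ,
\]
and with the following property. If $I\not\subseteq E_\lambda$ and
$\size(I,\xi)>\lambda$, then some $(Q,\eta)\in\QQ_\lambda$ satisfies
$I\subseteq Q$ and $|\xi_j-\eta_j|\le2N/|I|$ for all $j$.
\end{lemma}

The second lemma concerns a single frequency, which we may take to be zero.

\begin{definition}
Let $u\in L^r(\R;\C^n)$, let $Q$ be dyadic and let $\lambda>0$. For
$1\le j\le n$, the \emph{tree} $\TT_j(u,Q,\lambda)$ consists of the dyadic
intervals $I\subseteq Q$ such that
\[
\av u_{I'}\le1\quad\text{and}\quad[u_j]_{I'}\le\lambda
\qquad\text{for all dyadic }I'\supseteq I .
\]
Let $W(u,Q,\lambda)(x)$ be the supremum of $|\sum_{k=a}^bS_ku(x)|$ over all
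$a\le b$ for which $I_a(x),\dots,I_b(x)$ belong to one and the same tree
$\TT_j(u,Q,\lambda)$. It is zero if there are no such $a,b$.
\end{definition}

\begin{lemma}\label{tree}
For $1<q<\infty$ one has $\|W(u,Q,\lambda)\|_q\lesssim\lambda|Q|^{1/q}$.
\end{lemma}

We postpone the proofs of both lemmas and first show how they are combined.

\section{Proof of Theorem \ref{weak}}

Throughout this section $\lambda$ runs over $2^{-1},2^{-2},\dots$ and
$N=\lambda^{-\kappa}$. Put
\[
G_\lambda:=\bigcup_{(Q,\eta)\in\QQ_\lambda}
\{W(f^\eta,Q,2\lambda)>\lambda^{1/2}\}.
\]
Use Lemma \ref{tree} with $q=2\kappa(n+1)+2$. By Chebyshev's inequality and
Lemma \ref{list},
\[
|G_\lambda|\lesssim\lambda^{q/2}N^{n+1}\|f\|_r^r=\lambda\|f\|_r^r .
\]
Consequently the set
\[
\Omega:=\{Mf>1/3\}\cup\bigcup_\lambda(E_\lambda\cup G_\lambda)
\]
has measure $\lesssim\|f\|_r^r$. Fix $x\notin\Omega$, $\xi\in\R^n$ and
$a\le b$. It suffices to show that $|\sum_{k=a}^bS_kf^\xi(x)|\lesssim1$.

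We have $\av f_I\le1$ for every dyadic $I\ni x$. The numbers
$\sigma_k:=\size(I_k(x),\xi)$ therefore lie in $[0,1]$, and Lemma
\ref{single}(b) gives
\begin{equation}\label{term}
|S_kf^\xi(x)|\lesssim\sigma_k .
\end{equation}
In particular, the terms with $\sigma_k=0$ vanish. Since $\sigma_k$ is
nonincreasing in $k$, the integers $k\in[a,b]$ with
$\lambda<\sigma_k\le2\lambda$, if there are any, form a block $c\le k\le d$.
We claim that
\begin{equation}\label{block}
\Big|\sum_{k=c}^dS_kf^\xi(x)\Big|\lesssim\lambda^{1/2}.
\end{equation}
The theorem follows by summing this over $\lambda$.

Define $L$ by $2^L=2N/\lambda$, and put $d':=d-L$. By \eqref{term}, the terms
of the block with $k>d'$ contribute
$O(L\lambda)=O(\lambda\log(1/\lambda))=O(\lambda^{1/2})$. So we may assume
that $c\le d'$, and it remains to treat the range $c\le k\le d'$.

Since $\sigma_d>\lambda$ and $x\notin E_\lambda$, Lemma \ref{list} gives
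$(Q,\eta)\in\QQ_\lambda$ with $I_d(x)\subseteq Q$ and
\begin{equation}\label{close}
|\xi_j-\eta_j|\le2N2^{-d}=\lambda2^{-d'}\le2^{-c}\qquad\text{for all }j .
\end{equation}
By Lemma \ref{single}(c), where $\omega$ is unimodular and independent of $k$,
\[
\Big|\sum_{k=c}^{d'}S_kf^\xi(x)\Big|\le
\Big|\sum_{k=c}^{d'}S_kf^\eta(x)\Big|+O\Big(\sum_{k\le d'}\lambda2^{k-d'}\Big).
\]
The error is $O(\lambda)$. Next, $\sigma_c\le2\lambda$ and \eqref{close} give
an index $j$ such that $[e_{\eta_j}f]_{I'}\le2\lambda$ for all dyadic
$I'\supseteq I_c(x)$. Hence $I_c(x),\dots,I_{d'}(x)$ all belong to
$\TT_j(f^\eta,Q,2\lambda)$. As $x\notin G_\lambda$, the first term on the
right is at most $\lambda^{1/2}$. This proves \eqref{block}. \qed

\section{Proof of Lemma \ref{list}}

Call a pair $(I,\theta)$, with $I$ dyadic and $\theta\in\R$, \emph{large} if
$[e_\theta f]_I>\lambda$. Say that a pair $(I',\theta')$ \emph{covers} $I$ if
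$I\subseteq5I'$. Since $f\in L^r$, the intervals of large pairs have bounded
length. We go through the lengths in decreasing order. At each length we
select large pairs $(I,\theta)$ one at a time, for as long as this can be done
under the following rule:

\begin{quote}
fewer than $N$ of the previously selected pairs cover $I$, and each such pair
$(I',\theta')$ satisfies $|\theta-\theta'|>N/|I|$.
\end{quote}

Stop after any finite number of selections, and let $\Sigma$ be the total
length of the intervals selected so far. We claim that
\begin{equation}\label{bessel}
\Sigma\le4\lambda N\|f\|_r^r .
\end{equation}
For each selected $P=(I,\theta)$, choose an interval $J_P\subseteq3I$ and a
unit vector $v_P\in\C^n$ so that $g_P:=v_P\,\overline{e_\theta}\,\one_{J_P}$
satisfies $\int f\cdot\overline{g_P}>\lambda|I|$. Let $g:=\sum_Pg_P$.

Suppose that $P'=(I',\theta')$ was selected before $P$ and that $J_{P'}$ meets
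$J_P$. Then $|I'|\ge|I|$ and $3I'$ meets $3I$, so $P'$ covers $I$. Given $P$,
there are thus fewer than $N$ such $P'$, and for each of them
\[
\Big|\int g_P\cdot\overline{g_{P'}}\Big|
\le\Big|\int_{J_P\cap J_{P'}}e^{2\pi i(\theta-\theta')y}\,dy\Big|
\le\frac1{\pi|\theta-\theta'|}\le\frac{|I|}{\pi N}.
\]
It follows that $\|g\|_2^2\le(3+2/\pi)\Sigma\le4\Sigma$. Also $|g(y)|\le N$
for every $y$, as one sees by considering the last $P$ with $y\in J_P$. Since
$r'\ge2$, we get
\[
\lambda\Sigma\le\|f\|_r\|g\|_{r'}\le\|f\|_r\,(4N^{r'-2}\Sigma)^{1/r'},
\qquad\text{that is,}\qquad
\Sigma\le4^{r-1}\lambda^{-r}N^{2-r}\|f\|_r^r .
\]
This gives \eqref{bessel}, because $N^{1-r}\le\lambda^3$ and $r\le2$. In
particular the selection terminates at each length, and \eqref{bessel} holds
for the family of all selected pairs.

Let $E_\lambda$ be the set where
$\sum_{(I',\theta')\text{ selected}}\one_{5I'}\ge N$. Then
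$|E_\lambda|\le20\lambda\|f\|_r^r$, and an interval not contained in
$E_\lambda$ is covered by fewer than $N$ selected pairs. Let $\QQ_\lambda$
consist of all $(Q,\eta)$ such that
\begin{itemize}
\item $Q\not\subseteq E_\lambda$, and $Q$ is one of the five dyadic intervals
of length $|I'|$ that make up $5I'$, for some selected $(I',\theta')$;
\item each $\eta_j$ is the frequency of a selected pair which covers $Q$.
\end{itemize}
Each $Q$ occurs with at most $N^n$ vectors $\eta$, so \eqref{bessel} gives the
required bound for $\sum|Q|$.

Finally, let $I\not\subseteq E_\lambda$ and $\size(I,\xi)>\lambda$. For each
$j$ there is a large pair $(H_j,\theta_j)$ with $H_j\supseteq I$ and
$|\theta_j-\xi_j|\le1/|I|$. When the selection at length $|H_j|$ ended, the
rule did not allow this pair to be added. Since $H_j\not\subseteq E_\lambda$,
it was the second condition of the rule that failed. So there is a selected
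pair $(H_j',\eta_j)$ with
\[
|H_j'|\ge|H_j|,\qquad H_j\subseteq5H_j',\qquad
|\theta_j-\eta_j|\le N/|H_j|\le N/|I| .
\]
Let $Q\supseteq I$ be the dyadic interval of length $\min_j|H_j'|$. Each
$5H_j'$ meets $Q$ and is a union of dyadic intervals of length $|Q|$, so it
contains $Q$. Hence $(Q,\eta)\in\QQ_\lambda$, and
$|\xi_j-\eta_j|\le2N/|I|$ for all $j$. \qed

\section{Proof of Lemma \ref{tree}}

By symmetry, it is enough to bound the supremum $W_1$ associated with the tree
$\TT:=\TT_1(u,Q,\lambda)$. Put $\lambda_1:=\lambda$ and $\lambda_i:=1$ for
$i>1$. Call a dyadic interval $J$ \emph{bad} if
$|\int_{J'}u_i|>\lambda_i|J|$ for some $i$ and some interval $J'\subseteq J$.
Bad intervals have bounded length. Let $\JJ$ be the family of maximal ones.
Let $h_i$ equal the mean of $u_i$ over $J$ on each $J\in\JJ$, and let
$h_i=u_i$ elsewhere. The parent of $J\in\JJ$ is not bad, so
\begin{equation}\label{cz}
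\|h_i\|_\infty\le2\lambda_i,\qquad
\Big|\int_{J'}(u_i-h_i)\Big|\le4\lambda_i|J|
\quad\text{for all intervals }J'\subseteq J\in\JJ .
\end{equation}
Outside $\bigcup\JJ$, the first bound comes from Lebesgue's differentiation
theorem.

Let $I\in\TT$ have length $2^k$, and suppose that $J\in\JJ$ meets $3I$. Then
$|J|<|I|$, and so $J\subseteq3I$. Indeed, otherwise the dyadic interval
$I'\supseteq I$ of length $|J|$ would satisfy $J\subseteq3I'$. This would give
$[u_i]_{I'}>\lambda_i$ for some $i$, contrary to the definition of $\TT$.

Let $U_i$ be the primitive of $u_i-h_i$ that vanishes at the left endpoint of
$3I$. The function $u_i-h_i$ has integral zero on each $J\in\JJ$ and vanishes
elsewhere, so \eqref{cz} shows that
\[
|U_i|\le4\lambda_i\sum_{J\in\JJ,\ J\subseteq3I}|J|\one_J\qquad\text{on }3I .
\]
Now write
\[
S_ku-S_kh=\sum_{i=1}^nS_k(h_1,\dots,h_{i-1},u_i-h_i,u_{i+1},\dots,u_n),
\]
and apply Lemma \ref{single}(b) to the $i$th term with the primitive $U_i$.
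Every term carries a factor $\lambda$, which comes from $U_1$ if $i=1$ and
from $h_1$ if $i>1$. The remaining averages are $O(1)$. Therefore
\[
|S_ku-S_kh|\lesssim\lambda\sum_{J\in\JJ,\ J\subseteq3I}\frac{|J|^2}{|I|^2}
\qquad\text{on }I .
\]
Summing over the scales, we find that on $Q$
\[
W_1\lesssim S_*(h\one_{3Q})+\lambda D,\qquad
D:=\sum_{J\in\JJ,\ J\subseteq3Q}\ \
\sum_{I:\ J\subseteq3I,\ |I|>|J|}\frac{|J|^2}{|I|^2}\one_I ,
\]
while $W_1=0$ outside $Q$. By Lemma \ref{cotlar} and \eqref{cz}, the first
term has $L^q(Q)$ norm $\lesssim\lambda|Q|^{1/q}$.

The function $D$ is a Marcinkiewicz integral, and we estimate it by duality as
in \cite{fs}. Let $g\ge0$. For each $J$, the inner sum involves at most three
dyadic intervals $I$ of each length, and they satisfy
$\int_Ig\le3|I|\inf_JMg$. Hence
\[
\int Dg\lesssim\sum_{J\in\JJ,\ J\subseteq3Q}|J|\inf_JMg\le\int_{3Q}Mg
\lesssim|Q|^{1/q}\|g\|_{q'} .
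\]
So $\|D\|_q\lesssim|Q|^{1/q}$, and the lemma follows. \qed

\section{Proof of Lemma \ref{cotlar}}\label{classical}

Both steps of this proof are standard. The first is the easy case of Theorem
\ref{cmthm}: for Schwartz functions,
\begin{equation}\label{banach}
\|T_mh\|_q\lesssim\prod_j\|h_j\|_{nq}.
\end{equation}
Put $\zeta_0:=-\zeta_1-\dots-\zeta_n$. At least two of the numbers
$|\zeta_0|,\dots,|\zeta_n|$ are comparable to $|\zeta|$. After a smooth
partition of unity, homogeneous of degree zero, we may assume that
$|\zeta_i|$ and $|\zeta_l|$ are comparable to $|\zeta|$ on the support of $m$,
for fixed $0\le i<l\le n$. Let $h_0$ be a Schwartz function. If $\rho=1$ on a
large enough annulus, then $\int h_0\,T_{m_k}h$ does not change when $h_i,h_l$
are replaced by $\Delta_kh_i,\Delta_kh_l$. By \eqref{mk},
$|\check m_k(y)|\lesssim\prod_j2^k(1+2^k|y_j|)^{-1-2/n}$, so
$|T_{m_k}u|\lesssim\prod_jMu_j$ for every $u$. Thus
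\[
\Big|\int h_0\,T_mh\Big|\lesssim\int\sum_k(M\Delta_kh_i)(M\Delta_kh_l)
\prod_{0\le j\le n,\ j\ne i,l}Mh_j .
\]
The Cauchy--Schwarz inequality in $k$, H\"older's inequality with exponents
$q',nq,\dots,nq$, and \eqref{lp} now give \eqref{banach}.

The second step is Cotlar's inequality, whose multilinear form appears in
\cite{gt}. By homogeneity, mollification and Fatou's lemma, we may assume that
$h_j\in C_c^\infty(3B)$ and $|h_j|\le1$. Fix $x\in\R$ and $a\in\Z$. Take a
smooth function $0\le\chi\le1$ on $\R$ which equals $1$ within distance
$2^{a+1}$ of $x$ and vanishes beyond distance $2^{a+2}$. For $|z-x|\le2^a$,
\begin{align*}
T_mh(z)-T_m(\chi h)(z)&=\int K(z-y)\Big(1-\prod_j\chi(y_j)\Big)
\prod_jh_j(y_j)\,dy,\\
\sum_{k>a}S_kh(x)&=\int K(x-y)\big(1-\phi(2^{-a}(x-y))\big)
\prod_jh_j(y_j)\,dy .
\end{align*}
Where $|x-y|\le8n2^a$, both integrands are $O(2^{-an})$. Elsewhere they differ
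by $O(2^a|x-y|^{-n-1})$. So the two integrals differ by $O(1)$. We average in
$z$ and use $\|T_m(\chi h)\|_q\lesssim2^{a/q}$, which follows from
\eqref{banach}. This gives $|\sum_{k>a}S_kh(x)|\lesssim M(T_mh)(x)+1$ for
every $a$, and hence
\[
S_*h\lesssim M(T_mh)+1 .
\]
Taking $L^q(B)$ norms and using \eqref{banach} once more finishes the
proof. \qed

\end{document}
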